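\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\ccl}{\operatorname{ccl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\down}{\big\downarrow}
\newcommand{\up}{\big\uparrow}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Ct}{\mathbf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{theoremA}{Theorem}
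\renewcommand{\thetheoremA}{\Alph{theoremA}}

\begin{document}

\title[Linear characters of Sylow subgroups of simple groups]{Linear characters of Sylow subgroups of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, with normaliser $N$. If $G$ is $p$-solvable or symmetric, then two linear characters of $P$ inducing the same character of $G$ are $N$--conjugate, by theorems of Navarro and of Giannelli, Law and Long. For every prime $p\ge5$ we determine exactly which finite simple groups have this property. We also prove that in every finite group, and at every prime, the $p$-th powers of two such characters are $N$--conjugate, and that the property itself is not determined by the composition factors having it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime, let $P$ be a Sylow $p$-subgroup of a finite group $G$, and write $N=N_G(P)$. The characters induced from $P$ detect a good deal of the local structure of $G$. For instance, the constituents of $\triv_P\up^G$ decide whether $N=G$ \cite{MN} and, for odd $p$, whether $N=P$ \cite{NTV}. For symmetric groups these induced characters have been studied at length in \cite{GL1,GL2,GL3}.

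Linear characters of $P$ in the same $N$--orbit induce the same character of $G$. We say that $G$ has the \emph{Navarro property} at $p$ if the converse holds, that is, if $\phi,\psi\in\Lin(P)$ are $N$--conjugate whenever $\phi\up^G=\psi\up^G$. Navarro proved that $p$-solvable groups have this property \cite[Theorem C]{N}. Giannelli, Law and Long proved it for the symmetric groups \cite[Theorem A]{GLL}, and recorded that it fails for $\PSL_3(3)$ at $p=3$. Which groups, then, have the Navarro property? Our main result answers this for all finite simple groups and all primes $p\ge5$. As usual, $\PSL^\varepsilon_n(q)$ is linear if $\varepsilon=1$ and unitary if $\varepsilon=-1$.

\begin{theoremA}\label{thm:A}
Let $p\ge5$ be a prime. A finite simple group fails to have the Navarro property at $p$ if, and only if, it is isomorphic to one of the following:
\begin{itemize}
\item[(i)] $\PSL_3(p^f)$, or a group of Lie type in characteristic $p$ of twisted rank at least $3$;
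\item[(ii)] $\PSL_n^\varepsilon(q)$, where $p$ divides $q-\varepsilon$ and $n$ is a power of $p$;
\item[(iii)] $E_8(q)$ with $q\equiv\pm2\pmod 5$, $Ly$, $B$ or $M$, where $p=5$;
\item[(iv)] $O'N$ or $Fi_{24}'$, where $p=7$.
\end{itemize}
\end{theoremA}

We do not obtain a classification at the primes $2$ and $3$, although our results on alternating groups and on most classical groups hold for all odd primes. Our second theorem has no restriction on the group or the prime, and does not use the classification of finite simple groups. It shows that the Navarro property can fail only by a character of order $p$. Part (ii) contains Navarro's theorem.

\begin{theoremA}\label{thm:B}
Let $G$ be a finite group and $p$ any prime. Let $P\in\Syl_p(G)$ and $N=N_G(P)$, and suppose that $\phi,\psi\in\Lin(P)$ satisfy $\phi\up^G=\psi\up^G$. Then $\phi^p$ and $\psi^p$ are $N$--conjugate. Moreover, $\phi$ and $\psi$ are $N$--conjugate if either
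\begin{itemize}
\item[(i)] $|N:P\Ct_G(P)|<p-1$, or
\item[(ii)] every composition factor of $G$ has abelian Sylow $p$-subgroups.
\end{itemize}
\end{theoremA}

One might hope that in (ii) it is enough for the composition factors to have the Navarro property. This is not the case.

\begin{theoremA}\label{thm:C}
Let $p$ be an odd prime. Every alternating group $\fA_n$ has the Navarro property at $p$. However, there exist $n\in\mathbb{N}$ and a permutation $2$-group $H$ such that $\fA_n\wr H$ does not.
\end{theoremA}

To prove Theorem~\ref{thm:A} for classical groups, we collect the values of $\phi\up^G$ in one polynomial and recover $\phi$ from its irreducible factors. (A related uniqueness theorem for plethysms is due to Bowman and Paget \cite{BP}.) The main difficulty lies in the special linear and unitary groups, where the polynomial is a sum of products. There we pass to lowest degree terms and apply the hard Lefschetz theorem.

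\subsection{Structure of the article}

Section~\ref{sec:reduction} contains some reductions and the proof of Theorem~\ref{thm:B}. In Section~\ref{sec:wreath} we introduce the polynomials just mentioned, and deal with the alternating groups and most classical groups. Section~\ref{sec:SL} treats the special linear and unitary groups, and Section~\ref{sec:Lie} the remaining groups of Lie type. In Section~\ref{sec:final} we consider the sporadic groups and complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

\bigskip

\section{Reductions and the proof of Theorem~\ref{thm:B}}\label{sec:reduction}

Whenever a group $G$ is under discussion, $P$ denotes a Sylow $p$-subgroup of $G$ and $N$ its normaliser. We write $\ccl_G(g)$ for the conjugacy class of $g$. For a class function $\alpha$ of $P$,
\begin{equation}\label{eqn:induced}
\alpha\up^G(g)=\frac{|\Ct_G(g)|}{|P|}\sum_{x\in\ccl_G(g)\cap P}\alpha(x).
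\end{equation}
In particular, whether $\alpha\up^G=0$ depends only on the fusion of the elements of $P$ in $G$.

\begin{lemma}\label{lem:transfer}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] Let $Z\le Z(G)$. If $G$ has the Navarro property then so does $G/Z$. The converse holds if $p\nmid|Z|$.
\item[(ii)] If $P\le H\le G$ and $G=\Ct_G(P)H$, then $H$ has the Navarro property if and only if $G$ does.
\item[(iii)] Let $p$ be odd and let $G$ have index $2$ in $\tilde G$. Suppose that $\tilde G$ has the Navarro property and $G$ does not. Then there is $\phi\in\Lin(P)$ such that $\phi\up^G$ is $\tilde G$--invariant and the stabiliser of $\phi$ in $N_{\tilde G}(P)$ lies in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Factoring out a normal $p'$-subgroup, or passing to $H$ as in (ii), changes neither the fusion in $P$ nor the automorphisms of $P$ induced by its normaliser. For a normal $p$-subgroup, induction from $P$ commutes with inflation. This gives (i) and (ii). For (iii), take $\phi$ and $\psi$ which have equal inductions to $G$ and are not $N$--conjugate. Then $\psi=\phi^t$ for some $t\in N_{\tilde G}(P)$, and every such $t$ lies outside $G$.
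\end{proof}

The next proof starts from the familiar fact that the linear constituents of a properly induced character of a $p$-group come in sets of size $p$ (compare \cite{GN}).

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Mackey's formula, $\phi\up^G\down_P$ is the sum of the $\phi^n$, for $nP\in N/P$, and of characters induced from maximal subgroups of $P$. A character induced from a maximal subgroup $Q$ is fixed under multiplication by $\Lin(P/Q)$. Suppose that $h:\Lin(P)\to\overline{\mathbb{F}}_p$ sums to zero on each coset of each subgroup of order $p$. Summing $h$ over linear constituents, we obtain
\begin{equation}\label{eqn:h}
\sum_{nP\in N/P}h(\phi^n)=\sum_{nP\in N/P}h(\psi^n).
\end{equation}
Take for $h$ the indicator function of $\mathcal{A}=\{\theta\in\Lin(P):\theta^p=\phi^p\}$. The left hand side is non-zero, since $N/P$ is a $p'$-group. So some $\psi^n$ lies in $\mathcal A$, which is the first assertion.

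(i) We may assume that $\psi\in\mathcal A$. The set $\mathcal A$ is an affine space over $\mathbb{F}_p$, on which the stabiliser of $\phi^p$ in $N$ induces a group $E$ of at most $p-2$ affine maps. Choose an injective affine map $\ell:\mathcal A\to\overline{\mathbb F}_p$. Put
\[ h(\theta)=\prod_{e\in E}\big(\ell(\theta^e)-\ell(\psi)\big)\quad\text{for }\theta\in\mathcal A, \]
and $h=0$ outside $\mathcal A$. A polynomial of degree at most $p-2$ sums to zero on every affine line, so \eqref{eqn:h} applies. Its right hand side vanishes, and its left hand side is a non-zero multiple of $h(\phi)$. Hence $\phi^e=\psi$ for some $e\in E$.

(ii) The hypothesis passes to subgroups and quotients. We show by induction on $|G|$ that if $\alpha$ is an $N$--invariant linear combination of linear characters of $P$ and $\alpha\up^G=0$, then $\alpha=0$. The result follows on taking $\alpha=\sum_{n\in N}(\phi^n-\psi^n)$.

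We may assume that $O_{p'}(G)=1$ and $G\ne1$. Let $K$ be a minimal normal subgroup. Then $A=P\cap K$ is non-trivial, abelian and strongly closed in $P$. By a theorem of Glauberman, $N_G(A)$ controls fusion in $P$ (see \cite[Corollary I.4.7]{AKO}). As $N\le N_G(A)$, we may assume that $A$ is normal in $G$.

For $\lambda\in\Lin(A)$ let $\alpha_\lambda$ be the part of $\alpha$ lying over $\lambda$, and suppose that $\alpha_\lambda\ne0$. By Sylow's theorem, $P$--invariant characters of $A$ which are $G$--conjugate are $N$--conjugate. So the part of $\alpha\up^G$ lying over $\lambda$ is a positive multiple of $\alpha_\lambda\up^G$. The Clifford correspondence now gives $\alpha_\lambda\up^T=0$, where $T$ is the stabiliser of $\lambda$ in $G$. Since $\lambda$ extends to $P$, it extends to some $\hat\lambda\in\Lin(T)$ \cite[Theorem 6.26]{I}. The inductive hypothesis for $T/A$ shows that $\hat\lambda^{-1}\alpha_\lambda=0$, a contradiction.
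\end{proof}

\bigskip

\section{Wreath products and classical groups}\label{sec:wreath}

Throughout this section $p$ is odd.

\subsection{Symmetric and alternating groups}

Let $P_w\in\Syl_p(\fS_w)$. It is a direct product of groups $P_{p^k}$, with each $k$ occurring fewer than $p$ times. The linear characters of $P_{p^k}$ are written $\mathcal X(\phi_1,\dotsc,\phi_k)$ with $\phi_j\in\Lin(P_p)$, as in \cite[Section 3]{GLL}. The \emph{type} of such a character is the sequence $\su\in\{0,1\}^k$ with $\su_j=1$ exactly when $\phi_j$ is trivial.

The normaliser of $P_{p^k}$ in $\fS_{p^k}$ is $P_{p^k}\rtimes\langle\rho_1,\dotsc,\rho_k\rangle$, with complement $(C_{p-1})^k$. Here $\rho_j$ is a product of $p^{k-1}$ cycles of length $p-1$. It permutes the non-trivial choices of $\phi_j$ cyclically and fixes the other entries. In particular, characters of the same type are conjugate.

For $\theta\in\Lin(P_{p^k})$ of type $\su$, let
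\[ f_\su(x_0,\dotsc,x_k)=\frac1{|P_{p^k}|}\sum_{\sigma\in P_{p^k}}\theta(\sigma)\prod_i x_i^{m_i(\sigma)}, \]
where $m_i(\sigma)$ is the number of $p^i$-cycles of $\sigma$. Write $\su^-=(\su_1,\dotsc,\su_{k-1})$. We have $f_\emptyset=x_0$, and summing separately over the base group of $P_{p^{k-1}}\wr P_p$ and its other cosets gives P\'olya's recursion
\begin{equation}\label{eqn:rec}
p\,f_\su=f_{\su^-}(x_0,\dotsc,x_{k-1})^p+(p\su_k-1)\,f_{\su^-}(x_1,\dotsc,x_k).
\end{equation}
Give $x_i$ weight $p^i$. Then $f_\su$ is homogeneous of weight $p^k$, and
\begin{equation}\label{eqn:lead}
f_\su=c_\su x_k+(\text{terms of degree at least $p$ in $x_0,\dotsc,x_{k-1}$}),
\end{equation}
where $c_\su=\prod_j(\su_j-\frac1p)\ne0$. This value of $c_\su$ is also given by \cite[Lemma 4.4]{GLL}.

\begin{proposition}\label{prop:alt}
The group $\fA_n$ has the Navarro property.
\end{proposition}

\begin{proof}
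Suppose not. By \cite[Theorem A]{GLL} we may take $\phi$ as in Lemma~\ref{lem:transfer}(iii), with $\tilde G=\fS_n$. Each $\rho_j$ is odd, so $\phi$ has type $(0,\dotsc,0)$ on every factor $P_{p^k}$. An involution exchanging two orbits of length $p^k$ is also odd, so no $k$ occurs twice.

Let $g\in P$ be a $p^k$-cycle on each factor. By \eqref{eqn:induced} and \eqref{eqn:lead} we have $\triv_P\up^{\fS_n}(g)=\prod_k(p-1)^k=|N_{\fS_n}(P):P|$, so $P$ is the only Sylow $p$-subgroup containing $g$. For $t$ an odd permutation, it follows that
\[ \phi\up^{\fA_n}(g)-\phi\up^{\fA_n}(g^t)=\sum_{mP\in N_{\fS_n}(P)/P}\sgn(m)\,\phi^m(g). \]
All coordinates of $g$ in $P/P'$ are non-trivial, by \cite[Lemma 3.2]{GLL}. So the right hand side is a product of quadratic Gauss sums. It is non-zero, a contradiction.
\end{proof}

\subsection{Classical groups}

Let $q$ be a prime power with $p\nmid q$. Let $\tilde G$ be a general linear, general unitary, symplectic or full orthogonal group over $\mathbb F_q$, with natural module $V$. For orthogonal groups of odd dimension we take $q$ odd. We use the standard description of the Sylow $p$-subgroups of $\tilde G$ (see \cite{We} and \cite[Sections 4.8 and 4.10]{GLS}).

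\begin{notation}\label{not:classical}
Let $\Gamma$ be the group of permutations of the $p$-power roots of unity in $\overline{\mathbb F}_q$ generated by $\zeta\mapsto\zeta^q$ in the linear case, by $\zeta\mapsto\zeta^{-q}$ in the unitary case, and by $\zeta\mapsto\zeta^q$ and $\zeta\mapsto\zeta^{-1}$ otherwise. Let $d$ be the length of the orbit of an element of order $p$. The roots with orbit length at most $d$ form a cyclic $p$-group $C$, on which $\Gamma$ induces a cyclic group $D$ of order $d$ dividing $p-1$.

There is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_w$, orthogonal if there is a form, in which $V_1,\dotsc,V_w$ are isometric of dimension $d$. The group $C$ embeds as a Sylow $p$-subgroup in the isometry group of $V_1$, in such a way that $\zeta$ has eigenvalues $\zeta^\delta$ for $\delta\in D$. Its centraliser there is a maximal torus $T_1$, and its normaliser induces $D$. The group $P=C\wr P_w$, acting trivially on $V_0$, is a Sylow $p$-subgroup of $\tilde G$.

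Thus $P$ is a direct product of \emph{factors} $C\wr P_{p^k}$, and we call $k$ the \emph{level} of the factor. A linear character of a factor has the form $(\zeta_1,\dotsc,\zeta_{p^k};\sigma)\mapsto\xi(\zeta_1\cdots\zeta_{p^k})\theta(\sigma)$, where $\xi\in\hat C=\Lin(C)$. Its \emph{label} is $(\xi,\su)$, where $\su$ is the type of $\theta$.\hfill$\lozenge$
\end{notation}

Let $R$ be the polynomial ring over $\mathbb C$ with one variable $y_\gamma$ for each $\Gamma$--orbit $\gamma$, and write $y_1$ for $y_{\{1\}}$. The eigenvalues of a $p$-element $x$ form a multiset union of $\Gamma$--orbits, and we let $y(x)$ be the corresponding monomial. We ignore $V_0$ throughout, and for $\zeta\in C$ we compute $y(\zeta)$ on $V_1$.

Let $\Psi$ be the endomorphism of $R$ sending $y_\gamma$ to the product of the variables indexed by the orbits of $p$-th roots of elements of $\gamma$. A $p^i$-cycle on the spaces $V_j$ with cycle product $\zeta$ contributes $\Psi^iy(\zeta)$ to $y(x)$. If $\zeta$ generates $C$, this is a single variable, indexed by roots of order $p^i|C|$. If $\zeta$ does not generate $C$ and $i\ge1$, it is a monomial of degree at least $2$ in variables indexed by roots of smaller order. We define
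\[ \ell_\xi=\frac1{|C|}\sum_{\zeta\in C}\xi(\zeta)y(\zeta)\qquad\text{and}\qquad F_{\xi,\su}=f_\su(\ell_\xi,\Psi\ell_\xi,\dotsc,\Psi^k\ell_\xi). \]
If $\phi\in\Lin(P)$ has labels $(\xi_1,\su^1),\dotsc,(\xi_r,\su^r)$, then
\begin{equation}\label{eqn:F}
F_\phi:=\frac1{|P|}\sum_{x\in P}\phi(x)y(x)=\prod_{i=1}^rF_{\xi_i,\su^i}.
\end{equation}
By \eqref{eqn:induced}, $F_\phi$ depends only on $\phi\up^{\tilde G}$, and it does so linearly.

\begin{lemma}\label{lem:irr}
Each $F_{\xi,\su}$ is irreducible. If $F_{\xi,\su}$ and $F_{\xi',\su'}$ are proportional, then $\su=\su'$ and $\xi$ is $D$--conjugate to $\xi'$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $C$. By \eqref{eqn:lead}, $F_{\xi,\su}$ is linear in the variable $\Psi^ky(\zeta)$, with constant coefficient $c_\su|C|^{-1}\sum_{\delta\in D}\xi(\zeta^\delta)$. A sum of $d<p$ roots of unity of $p$-power order is non-zero. Hence $F_{\xi,\su}$ is irreducible.

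The leading term of $F_{\xi,\su}$ in $y_1$ is $y_1^{dp^k}/|C\wr P_{p^k}|$. So two proportional polynomials of this kind have the same $k$ and are equal. If $k=0$, then $\sum_\delta\xi^\delta=\sum_\delta\xi'^{\,\delta}$ and we are done. Let $k\ge1$, and put $f=F_{\xi,\su^-}$, $g=F_{\xi',(\su')^-}$ and $e=dp^{k-1}$. By \eqref{eqn:rec},
\[ \prod_{\omega^p=1}(f-\omega g)=(p\su_k'-1)\Psi g-(p\su_k-1)\Psi f. \]
The right hand side has degree at most $e$ in $y_1$, while each of the $p-1\ge2$ factors with $\omega\ne1$ has degree $e$. Hence $f=g$ and $\su_k=\su_k'$. The lemma follows by induction on $k$.
\end{proof}

\begin{theorem}\label{thm:isometry}
The group $\tilde G$ has the Navarro property.
\end{theorem}

\begin{proof}
By \eqref{eqn:F} and unique factorisation, $\phi\up^{\tilde G}$ determines the labels of $\phi$, up to their order and the action of $D$ on each $\xi_i$. The normaliser of $P$ permutes the factors of each level arbitrarily. On each factor separately, it induces $D$ (acting diagonally) and the normaliser of $P_{p^k}$ in $\fS_{p^k}$.
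\end{proof}

For $V$ orthogonal, let $\SO(V)$ be the kernel of the character $\epsilon(g)=(-1)^{\operatorname{rank}(g-1)}$ of $\tilde G$.

\begin{proposition}\label{prop:SO}
The group $G=\SO(V)$ has the Navarro property.
\end{proposition}

\begin{proof}
If $\dim V$ is odd, then $\tilde G=\{\pm1\}\times G$. So let $\dim V$ be even, and suppose that $\phi$ is as in Lemma~\ref{lem:transfer}(iii). A reflection of $V_0$ would centralise $P$, so $V_0=0$. The character $\epsilon$ is trivial on $T_1$. By the Frattini argument it induces a non-trivial character of $D$, which we also call $\epsilon$. Since $p^k$ is odd, it follows that $\xi_i\ne\triv$ for all $i$.

Call $x\in P$ \emph{elliptic} if, for each $i$, its component in the $i$-th factor is a single cycle whose cycle product $\zeta_i$ generates $C$. Considering eigenvalues in decreasing order of their multiplicative order, we see that $y(x)$ determines whether $x$ is elliptic. Choose a function $s$ from the generators of $C$ to $\{\pm1\}$ such that $s(\zeta^\delta)=\epsilon(\delta)s(\zeta)$, and put $s(x)=\prod_is(\zeta_i)$.

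An elliptic element has no eigenvalue $\pm1$, so its centraliser lies in $G$ and its $\tilde G$--class splits into two $G$--classes. As $d$ is even, $C\wr\fS_w\le G$. Hence two elliptic elements $x,x'$ with $y(x)=y(x')$ are conjugate under some $g$ with $\epsilon(g)=s(x)s(x')$, and $s$ distinguishes the two $G$--classes. The invariance of $\phi\up^G$ now gives
\[ 0=\frac{1}{|P|}\sum_{x\text{ elliptic}}s(x)\phi(x)y(x)=\prod_{i=1}^r\Big(\frac{c_{\su^i}}{|C|}\sum_{\langle\zeta\rangle=C}s(\zeta)\xi_i(\zeta)\,\Psi^{k_i}y(\zeta)\Big), \]
where $k_i$ is the level of the $i$-th factor. In each inner sum, the coefficient of a variable is a signed sum of $d<p$ distinct roots of unity of $p$-power order. Such roots are linearly independent over $\mathbb Q$, so the product is non-zero, a contradiction.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $S$ be a simple classical group in characteristic different from $p$, other than $\PSL^\varepsilon_n(q)$ with $p\mid q-\varepsilon$. Then $S$ has the Navarro property.
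\end{corollary}

\begin{proof}
We may assume that $p$ divides $|S|$. Let $G=\SO(V)$ in the orthogonal case and $G=\tilde G$ otherwise. Then $S=H/Z(H)$, where $H$ is normal in $G$ and $G/H$ is cyclic of order prime to $p$. The torus $T_1$ maps onto $G/H$, by the determinant or the spinor norm. Therefore so does its diagonal copy on the $p^k$ spaces moved by one factor of $P$. This copy centralises $P$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\bigskip

\section{Special linear and unitary groups}\label{sec:SL}

From now until the proof of Theorem~\ref{thm:C} we assume that $p\ge5$. In this section $n\ge2$ and $p\mid q-\varepsilon$. Let $\tilde G=\GL^\varepsilon_n(q)$ and $G=\SL_n^\varepsilon(q)$. In Notation~\ref{not:classical} we have $d=1$. We write $\tilde P=C\wr P_n$ and $P=\tilde P\cap G$.

\begin{theorem}\label{thm:SL}
The group $\PSL_n^\varepsilon(q)$ has the Navarro property if, and only if, $n$ is not a power of $p$.
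\end{theorem}

The proof needs two lemmas on polynomials. Let $\tilde R$ be the polynomial ring in variables $x_{i,\xi}$, for $i\ge0$ and $\xi\in\hat C$. We call $i$ the level of $x_{i,\xi}$. For $\eta\in\hat C$, let $\tau_\eta$ be the automorphism $x_{i,\xi}\mapsto x_{i,\xi\eta}$, which we call a \emph{translation}. Let $\Omega\le\hat C$ have order $p$. A \emph{block} is a set $\{x_{i,\xi}:\xi\in K\}$, where $K$ is a coset of $\Omega$. Let $I$ be the ideal generated by the sums of the variables in each block. Then $\tilde R/I$ is a polynomial ring, graded by the degree in each block.

\begin{lemma}\label{lem:translates}
Let $M$ and $M'$ be monomials of degree at least $2$, which have degree less than $p$ in each level. Then the $\tau_\eta M$, for $\eta\in\hat C$, are linearly independent modulo $I$. If $M'$ is not one of them, then they are linearly independent together with the $\tau_\eta M'$.
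\end{lemma}

\begin{proof}
If $\eta\notin\Omega$, then $\tau_\eta$ permutes the blocks of each level in orbits of length at least $p$, and so changes the multidegree of $M$. We may therefore assume that $M$ and $M'$ have the same multidegree, and that
\[ \sum_jb_j\,\tau_jM+\sum_jb_j'\,\tau_jM'\in I, \]
where $j$ runs over $\Omega\cong\mathbb Z/p$. For the first assertion we take $M'=M$ and all $b_j=0$. It is then enough, for both assertions, to show that all $b_j'=0$.

To \emph{restrict} a block to a subset $T$, where $|T|\ge2$, is to set its other variables to zero. The remaining variables are non-zero modulo their sum. If $|T|\ge3$ they are pairwise non-proportional, so distinct surviving monomials remain non-proportional.

Suppose first that some block $\{x_j:j\in\mathbb Z/p\}$ has degree $e\ge2$. Let $S,S'\subsetneq\mathbb Z/p$ be the supports of $M,M'$ in this block. By symmetry we may assume that $|S|\ge|S'|$.

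\smallskip
\emph{Case 1: $|S'|\ge2$.} If $S$ is not a translate of $S'$, restrict to $S'$. Only $M'$ survives. If $S$ is a translate of $S'$, restrict to $S'$ when $|S'|\ge3$, and to $\{s,s+a,s+3a\}$ when $S'=\{s,s+a\}$. Only $M'$ and one translate of $M$ survive. In either case $b_0'=0$, and likewise $b'_j=0$ for all $j$.

\smallskip
\emph{Case 2: $|S'|=1$.} Number the block so that $\tau_jM'=x_j^eN_j$. On restriction to any three variables, their $e$-th powers are linearly independent. So the $x_j^e$ are linearly independent, which settles the case $|S|=1$. If $|S|\ge3$, we restrict to the sets of size $3$ which are not translates of $S$, and only translates of $M'$ survive.

Let $S=\{s,s+a\}$. Restriction to $\{j,j+2a\}$ gives $b_j'N_j\equiv-(-1)^eb'_{j+2a}N_{j+2a}$. If $e$ is even, then all $b_j'=0$ because $p$ is odd. If $e$ is odd, then the $b_j'N_j$ are all congruent, and the terms $b_j'\tau_jM'$ cancel on restriction to each translate of $S$. Hence all $b_j=0$, and then all $b_j'=0$.

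\smallskip
Finally, suppose that every block has degree at most $1$. Choose two blocks $\{x_j\}$ and $\{z_j\}$, numbered so that $x_0z_0$ divides $M$. After a translation, $x_0z_t$ divides $M'$ for some $t$. Choose $a\notin\{0,-t\}$ and $a'\notin\{0,t,a,a+t\}$, and restrict the two blocks to $\{0,a\}$ and $\{0,a'\}$. Only $M$ survives, together with $M'$ if $t=0$. If $t=0$ and $M\ne M'$, they differ in a third block. So the coefficient of $M$ is zero, and the same argument applies to every monomial in the relation.
\end{proof}

We shall use the following form of the hard Lefschetz theorem, due to Stanley \cite{S}. Over a field $\mathbb K$ of characteristic zero, multiplication by $(x_1+\dots+x_s)^m$ is injective on the degree $e$ part of $\mathbb K[x_1,\dotsc,x_s]/(x_1^m,\dotsc,x_s^m)$ whenever $2e+m\le s(m-1)$.

\begin{lemma}\label{lem:Lefschetz}
Fix a level $l$, a field $\mathbb K\supseteq\mathbb C$ and $m\ge2$. For $\xi\in\hat C$, let $h_\xi$ be a polynomial over $\mathbb K$ of degree less than $m$ in the variables of level $l$. If $\sum_\xi x_{l,\xi}^mh_\xi$ vanishes modulo the block sums, then so does every $h_\xi$.
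\end{lemma}

\begin{proof}
The terms with $x_{l,\xi}$ in a given block have degree at least $m$ in that block, and the other terms have smaller degree in it. So, enlarging $\mathbb K$, we may assume that there is a single block $\{x_0,\dotsc,x_{p-1}\}$ and that the $h_j$ are homogeneous of degree $e<m$. After eliminating $x_0$ we have $(x_1+\dots+x_{p-1})^mh_0\in(x_1^m,\dotsc,x_{p-1}^m)$. Since $2e+m\le3m-2\le(p-1)(m-1)$, we obtain $h_0=0$. The same holds for each $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
Suppose first that $n$ is not a power of $p$, so that $\tilde P$ has $r\ge2$ factors. We show that $G$ has the Navarro property, which suffices by Lemma~\ref{lem:transfer}(i). The group $P$ projects onto each factor $Q$, and $Q/(Q\cap G)$ is cyclic. Hence $P'\ge[Q\cap G,Q]=Q'$, and every linear character of $P$ extends to $\tilde P$.

Let $\phi,\psi\in\Lin(\tilde P)$, and suppose that their restrictions to $P$ have equal inductions to $G$. If $\phi$ has labels $(\xi_i,\su^i)$, of levels $k_i$, we put
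\[ \tilde F_\phi=\prod_{i=1}^rf_{\su^i}(x_{0,\xi_i},\dotsc,x_{k_i,\xi_i})\in\tilde R. \]
The homomorphism $\pi:\tilde R\to R$ given by $x_{i,\xi}\mapsto\Psi^i\ell_\xi$ sends $\tilde F_\phi$ to $F_\phi$. Multiplying $\phi$ by $\eta\circ\det$ replaces $\tilde F_\phi$ by $\tau_\eta\tilde F_\phi$. Inducing from $P$ to $\tilde G$, we conclude that
\begin{equation}\label{eqn:ker}
\sum_{\eta\in\hat C}\tau_\eta(\tilde F_\phi-\tilde F_\psi)\in\ker\pi.
\end{equation}

We claim that the homogeneous component of lowest degree of any element of $\ker\pi$ lies in $I$. Indeed, take $Y_{i,\zeta}=\sum_\xi\overline{\xi(\zeta)}x_{i,\xi}$, for $\zeta\in C$, as new variables. Then $\pi(Y_{i,\zeta})=\Psi^iy(\zeta)$. These images are distinct variables if $i=0$ or $\zeta$ generates $C$, and have degree at least $2$ otherwise. So the lowest component lies in the ideal generated by the $Y_{i,\zeta}$ with $\langle\zeta\rangle\ne C$, and this ideal is $I$.

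By \eqref{eqn:lead}, the lowest component of $\tilde F_\phi$ is $cM$, where $c\ne0$ and $M=\prod_ix_{k_i,\xi_i}$. Let $c'M'$ be that of $\tilde F_\psi$. By \eqref{eqn:ker} and Lemma~\ref{lem:translates}, $M'$ is a translate of $M$ and $c'=c$. Multiplying $\psi$ by some $\eta\circ\det$, we may assume that $M'=M$.

Suppose for a contradiction that $\tilde F_\phi\ne\tilde F_\psi$. Put $\mathbf x_\xi=(x_{0,\xi},x_{1,\xi},\dotsc)$ and write
\[ \tilde F_\phi=cM\prod_\xi\big(1+A_\xi(\mathbf x_\xi)\big),\qquad \tilde F_\psi=cM\prod_\xi\big(1+B_\xi(\mathbf x_\xi)\big). \]
Here $A_\xi$ and $B_\xi$ are Laurent polynomials whose terms have weight zero and positive degree. Let $e$ be the least degree occurring in any $A_\xi-B_\xi$, and let $L_\xi$ be the degree $e$ part of $A_\xi-B_\xi$. The lowest component of $\tilde F_\phi-\tilde F_\psi$ is $cM\sum_\xi L_\xi(\mathbf x_\xi)$, and by \eqref{eqn:ker} the sum of its translates lies in $I$.

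Let $\Lambda$ be a Laurent monomial occurring in some $L_\xi$, and for each $\xi$ let $b_\xi$ be its coefficient in $L_\xi$. Since $I$ is homogeneous in each level, we may isolate the terms involving $\Lambda$. In the field of fractions of $\tilde R/I$ we obtain
\begin{equation}\label{eqn:Lambda}
\sum_{\xi\in\hat C}\Lambda(\mathbf x_\xi)\,H_\xi=0,\qquad\text{where}\quad H_\xi=\sum_{\eta\in\hat C}b_{\xi\eta^{-1}}\,\tau_\eta M.
\end{equation}
Let $l$ be the least level occurring in $\Lambda$, and $m\ne0$ the corresponding exponent. As $\Lambda$ has weight zero, $p$ divides $m$. As some $M\Lambda(\mathbf x_\xi)$ is a polynomial, $m>-p$. Hence $m\ge p$. On the other hand, each $H_\xi$ has degree less than $p$ in level $l$. We apply Lemma~\ref{lem:Lefschetz} to \eqref{eqn:Lambda}, over the field generated by the other levels, and find that $H_\xi\in I$ for all $\xi$. This contradicts Lemma~\ref{lem:translates}.

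Therefore $F_\phi=F_\psi$, and by Lemma~\ref{lem:irr} the characters $\phi$ and $\psi$ have the same labels up to order. So they are conjugate under a permutation matrix normalising $\tilde P$. We can make its determinant $1$ by multiplying, if necessary, by the matrix which is $-1$ on the coordinates of one factor and $1$ elsewhere. Thus $\phi\down_P$ and $\psi\down_P$ are $N$--conjugate.

\smallskip
Now let $n=p^k$. Write the elements of $\tilde P=(C\wr P_{p^{k-1}})\wr P_p$ as $x=(x_0,\dotsc,x_{p-1};\sigma)$, where $\sigma$ is a translation of $\mathbb Z/p$. Let $\omega$ generate $\Omega$, and put
\[ \phi(x)=\prod_{j=0}^{p-1}\omega(\det x_j)^j. \]
Since $\prod_j\det x_j=1$ on $P$, this is a linear character of $P$. It is trivial on scalars. Let $t=\operatorname{diag}(\zeta,1,\dotsc,1)$, where $\zeta$ generates $C$. Then $\phi^t(x)\ne\phi(x)$ whenever $\sigma\ne1$. Every maximal torus of $\tilde G$ maps onto $\tilde G/G$, so $t$ fixes every semisimple class of $G$. Hence $\phi^t\up^G=\phi\up^G$.

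It remains to show that $\phi$ and $\phi^t$ are not $N$--conjugate. The diagonal subgroup of $P$ is generated by the elements of $P$ whose fixed space has codimension at most $2$. So $N$ normalises this subgroup, hence also its centraliser in $\tilde G$, which is the diagonal torus, and hence also $\tilde P$. If $\phi^t$ lay in the $N$--orbit of $\phi$, then this orbit would be stable under $\tilde P=P\langle t\rangle$. Its length is prime to $p$, so it would contain a $\tilde P$--invariant character. Since $N$ normalises $\tilde P$, the character $\phi$ would itself be $\tilde P$--invariant, a contradiction. Both characters are trivial on scalars, so the Navarro property fails in $G/Z(G)$.
\end{proof}

\bigskip

\section{The remaining groups of Lie type}\label{sec:Lie}

In this section $G=\mathbf G^F$, where $\mathbf G$ is a simple, simply connected algebraic group and $F$ is a Steinberg endomorphism. In every case below $Z(G)$ is a $p'$-group, so the results also apply to $G/Z(G)$.

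\subsection{Defining characteristic}

Here the induced characters are the degenerate Gelfand--Graev characters, and we use the standard theory (see \cite{DM}).

\begin{proposition}\label{prop:defining}
Let $\mathbf G$ have characteristic $p$. Then $G$ fails to have the Navarro property if, and only if, $G=\SL_3(q)$ or $G$ has twisted rank at least $3$.
\end{proposition}

\begin{proof}
The normaliser $N=PT$ is a Borel subgroup of $G$. Let $s_1,\dotsc,s_r$ be the simple reflections of the Weyl group $W$ of the $BN$-pair, and $U_1,\dotsc,U_r$ the corresponding root subgroups. Since $p\ge5$, the other positive root subgroups lie in $P'$, and $P/P'=X_1\times\dots\times X_r$ with $X_i=U_i/U_i'$ \cite{H}. The \emph{support} $J$ of $\phi\in\Lin(P)$ is the set of $i$ such that $\phi$ is non-trivial on $X_i$. It is constant on $N$--orbits.

The groups in the statement are exactly those in which some $s_is_j$ has order $3$. Suppose that this holds, and let $\phi$ have support $\{i\}$. Then $\phi\up^G$ is the Harish-Chandra induction of $\phi\down_{U_i}\up^{L_i}$ from the standard Levi subgroup $L_i$. Some element of $\langle s_i,s_j\rangle$ conjugates $(L_i,U_i)$ to $(L_j,U_j)$, and Harish-Chandra induction does not depend on the choice of parabolic subgroup. So $\phi\up^G=\psi\up^G$ for some $\psi$ with support $\{j\}$, and the Navarro property fails.

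In the other cases we first show that $\phi\up^G$ determines $J$. This is clear if $r=1$. Otherwise $W$ is dihedral of order $2m$, with $m\in\{4,6\}$. Let $G_1$ be the standard parabolic subgroup corresponding to $s_1$. By Mackey's formula, $\langle\phi\up^G,\triv_{G_1}\up^G\rangle$ counts the minimal length representatives $w$ of $W/\langle s_1\rangle$ such that $\phi$ is trivial on $P\cap wG_1w^{-1}$. This happens exactly when $\ell(s_jw)<\ell(w)$ for all $j\in J$. For $J=\emptyset,\{1\},\{2\},\{1,2\}$ the count is $m$, $\frac m2-1$, $\frac m2$, $0$ respectively, and these numbers are distinct.

If $u\in P$ is non-trivial in every $X_i$, then $u$ lies in a unique Borel subgroup, so $\phi\up^G(u)=\sum_{t\in T}\phi^t(u)$. The non-trivial characters of $X_i$ are linearly independent on $X_i\setminus\{1\}$. So the characters with a given support are linearly independent on $\prod_i(X_i\setminus\{1\})$, and $\phi\up^G$ determines the $T$--orbit of $\phi$.
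\end{proof}

\subsection{Exceptional groups in non-defining characteristic}

Let $G$ be of exceptional type over $\mathbb F_q$, where $p\nmid q$. By \cite[Theorem 4.10.2]{GLS}, $P$ is abelian except in the following cases, where $\varepsilon=\pm1$:
\begin{itemize}
\item[(a)] $p\mid q-\varepsilon$, and $(G,p)$ is $(E_6^\varepsilon(q),5)$, $(E_7(q),5)$, $(E_7(q),7)$ or $(E_8(q),7)$;
\item[(b)] $G=E_8(q)$ and $p=5$ divides $q-\varepsilon$;
\item[(c)] $G=E_8(q)$ and $p=5$ divides $q^2+1$.
\end{itemize}

In cases (a) and (b), let $\mathbf T$ be a maximal torus on which $F$ acts by $t\mapsto t^{\varepsilon q}$. Then $N_G(\mathbf T)/\mathbf T^F$ is the Weyl group $W$ of $\mathbf G$, and we may take $P\le N_G(\mathbf T)$. Let $A=P\cap\mathbf T$. Then $P/A\in\Syl_p(W)$, and by the Frattini argument every element of $N_W(P/A)$ lifts to $N$. Let $C$ be the Sylow $p$-subgroup of the group of $(q-\varepsilon)$-th roots of unity. Since $p\ge5$, we may identify $A$ with $Y\otimes C$, where $Y$ is the coweight lattice. A linear character of $A$ is then a homomorphism $\lambda:Y\to\hat C$, and we write $\hat C$ additively.

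Each subsystem $A_{p-1}$ below lies in a subsystem $A_p$. So if $\sigma$ is a $p$-cycle in its Weyl group, then $(\sigma-1)Y$ is its coroot lattice. In particular, $\lambda$ is $\sigma$--invariant if and only if it vanishes on the coroots of $A_{p-1}$.

\begin{proposition}\label{prop:exc-a}
In case (a), $G$ has the Navarro property.
\end{proposition}

\begin{proof}
Here $P/A$ is generated by a $p$-cycle $\sigma\in W(A_{p-1})$. Suppose that $\phi\up^G=\psi\up^G$, and let $\lambda$ and $\lambda'$ be the restrictions of $\phi$ and $\psi$ to $A$. We first show that we may assume $\lambda=\lambda'$.

Let $\mathcal O$ be the $W$--orbit of a minuscule coweight if $p=5$, and the set of coroots if $p=7$. For $\beta\in\mathcal O$ and $\zeta\in C$, the element $\beta\otimes\zeta$ has fewer than $p$ distinct eigenvalues on the Lie algebra of $\mathbf G$. An element of $P\setminus A$ permutes $p$ root spaces cyclically, and so has at least $p$. As $W$ controls fusion in $\mathbf T$, the conjugates of $\beta\otimes\zeta$ in $P$ are its $W$--conjugates. We apply \eqref{eqn:induced} for every $\zeta$, and deduce that $\lambda$ and $\lambda'$ take the same multiset of values on $\mathcal O$. We list these values below, with multiplicities as exponents, and use primes for the parameters of $\lambda'$.

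\smallskip
\emph{Type $E_6$, $p=5$.} Use the subsystem $A_5A_1$. Let $\lambda$ take the values $u,u,u,u,u,-5u$ on the natural weights of $A_5$, and $\pm t$ on those of $A_1$. From $27=(6,2)+(\overline{15},1)$ we obtain the values
\[ (-5u\pm t)^1,\quad(u\pm t)^5,\quad(-2u)^{10},\quad(4u)^5. \]
The multiplicities modulo $5$ determine $\{-5u\pm t\}$, and hence $\pm t$. Remove these two values and divide the remaining multiplicities by $5$. The resulting five values have sum $2u$. So $u'=u$, and $\lambda'$ is conjugate to $\lambda$ under $W(A_1)$.

\smallskip
\emph{Type $E_7$, $p=5$.} Use $A_5A_2$, with $u$ as before. Let $t_1,t_2,t_3$ be the values on the natural weights of $A_2$, so that $\sum t_i=0$, and put $v_i=t_i-5u$. From $56=(6,3)+(\bar6,\bar3)+(20,1)$ we obtain the values
\[ (\pm v_i)^1,\quad\big(\pm(u+t_i)\big)^5,\quad(\pm3u)^{10}. \]
By Theorem~\ref{thm:B} we may assume that $5u=5u'$, so $\sum v_i=\sum v_i'$. We are free to permute the $t_i'$ and to replace $\lambda'$ by $-\lambda'$.

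Among the six values $\pm v_i$, zero has even multiplicity and the others have multiplicity at most $3$. So these values are determined by the multiplicities modulo $5$, and we may assume that $v_i'=\pm v_i$ for each $i$. The $v_i$ whose sign is changed have sum zero. If there is one, it is $0$. If there are two, we exchange them. If there are three, then $5u=0$ and we replace $\lambda'$ by $-\lambda'$. Thus we may assume that $t_i'=t_i$ for all $i$. Up to the signs of their entries, the multisets
\[ \{3u,3u,u+t_1,u+t_2,u+t_3\}\quad\text{and}\quad\{3u',3u',u'+t_1,u'+t_2,u'+t_3\} \]
now agree.

Suppose that $u'\ne\pm u$. Then $u+t_i=\pm3u'$ for two indices $i$, and $u'+t_i=\pm3u$ for two indices $i$. A common index gives $u-u'=\pm3u'\pm3u$, whence $u=-2u'$ or $u'=-2u$. As $5u=5u'$, the elements $u$, $u'$ and all the $t_i$ lie in the subgroup of order $5$. Identifying it with $\mathbb F_5$ and summing squares, we get $21u^2=21u'^2$, a contradiction.

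Suppose that $u'=-u\ne0$. Let $h$ be the multiplicity function of $\{t_i\}$ minus that of $\{-t_i\}$. The equality of multisets says that $h$ is invariant under translation by $2u$, which has order at least $5$. But $h$ is positive at no more than three points, so $h=0$. Hence $\lambda$ is obtained from $-\lambda'$ by permuting the $t_i$.

\smallskip
\emph{Type $E_7$, $p=7$.} Let $s$ be the value of $\lambda$ on the simple coroot outside $A_6$. The values are $0^{42}$, $(\pm s)^{35}$ and $(\pm2s)^7$. So $\lambda'=\pm\lambda$, and $-1\in W$.

\smallskip
\emph{Type $E_8$, $p=7$.} In Bourbaki's numbering, let $A_6$ be given by the nodes $2,4,5,6,7,8$. Write $\lambda(\alpha_1)=2t$ and $\lambda(\alpha_3)=s-t$. The values are
\[ 0^{42},\quad(\pm2t)^1,\quad(\pm s\pm t)^{21},\quad(\pm2s)^{35},\quad(\pm3s\pm t)^7,\quad(\pm4s)^7. \]
Using $-1$ and the reflection in $\alpha_1$, we may change the signs of $s$ and $t$ independently. The multiplicities modulo $7$ allow us to assume that $t'=t$. The values generate $\langle s,t\rangle=\langle s',t\rangle$, which we may assume to be non-trivial and identify with a ring $\mathbb Z/7^b$.

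Remove $\pm2t$ and divide the multiplicities by $7$. The sum of the squares of the resulting values is $120s^2+16t^2$, so $s'^2=s^2$. If $s$ is a unit, then $s'=\pm s$. Otherwise $t$ is a unit and $s'$ is not. The non-unit values are then $0^{42}$, $(\pm2s)^{35}$ and $(\pm4s)^7$, and again $s'=\pm s$.

\smallskip
We may now assume that $\lambda=\lambda'$. A $(p-1)$-cycle in $W(A_{p-1})$ normalising $\langle\sigma\rangle$ fixes $\lambda$. It permutes the $p$ extensions of $\lambda$ to $P$ in two orbits, of lengths $1$ and $p-1$. If $\phi$ and $\psi$ lie in different orbits, then all $p$ extensions have the same induction, and so $p\cdot\phi\up^G=\lambda\up^G$. This character vanishes on elements of order $p|C|$. Such elements exist, because $G$ contains a central quotient of $\SL^\varepsilon_{p+1}(q)$. But a character of degree prime to $p$ does not vanish on any $p$-element. So $\phi$ and $\psi$ lie in the same orbit.
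\end{proof}

\begin{proposition}\label{prop:exc-b}
The group $G$ has the Navarro property in case (b), but not in case (c).
\end{proposition}

\begin{proof}
(b) Let $\mathbf H=\mathbf H_1\mathbf H_2\ge\mathbf T$ be a subsystem subgroup of type $A_4A_4$. The factors $\mathbf H_i\cong\SL_5$ have a common centre $Z$ of order $5$. Moreover, $\mathbf H=\Ct_{\mathbf G}(Z)$, and $N_{\mathbf G}(\mathbf H)/\mathbf H$ is cyclic of order $4$, with a generator exchanging the two factors (see \cite{LSS}).

We have $P=A\rtimes\langle\sigma_1,\sigma_2\rangle$, where $\sigma_i\in\mathbf H_i^F$ is the permutation matrix of a $5$-cycle. Write $y\in P$ as $y_1y_2$, where $y_i=t_i\sigma_i^{j_i}$ and $t_i\in\mathbf T\cap\mathbf H_i$. With $m=\varepsilon q-1$, the formula $\delta(y)=t_2^m=t_1^{-m}$ defines a surjective homomorphism $\delta:P\to Z$. The coroot lattice of $A_4A_4$ has index $5$ in $Y$, so $|A:P'|=5$. Therefore every linear character of $P$ is uniquely of the form
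\[ \phi=(\omega\circ\delta)\,\nu_1\nu_2,\qquad\omega\in\Lin(Z),\quad\nu_i\in\Lin\langle\sigma_i\rangle. \]
There is a signed permutation matrix in $N\cap\mathbf H_i$ which preserves $\delta$, centralises $\sigma_{3-i}$ and squares $\sigma_i$. There is also $g\in N$ which exchanges $\mathbf H_1$ and $\mathbf H_2$ and satisfies $\delta(y^g)=\delta(y)^2$.

For a coroot $\beta$, the fixed space of $\beta\otimes\zeta$ on the Lie algebra has dimension at least $134$. That of an element of $P\setminus A$ has dimension at most $8+20+220/5$. So all conjugates of $\beta\otimes\zeta$ in $P$ lie in $A$, and $\phi\up^G$ detects whether $\omega=\triv$. Using $g$, it suffices to compare characters with the same $\omega$.

Say that $y\in P$ has \emph{type $i$} if $j_i\ne0$ and $j_{3-i}=0$. Since $y_i^5=1$ whenever $j_i\ne0$, we have $y^m=\delta(y)$ in type $1$, $y^m=\delta(y)^{-1}$ in type $2$, and $y^m=1$ otherwise. Fix $x$ of type $1$ with $\delta(x)\ne1$. Every conjugate of $x$ in $P$ has type $1$ or $2$, and $g$ exchanges the two types.

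Suppose that $y=x^h$ has type $1$. Then $h$ normalises $Z=\langle x^m\rangle$, and hence $\mathbf H$. It cannot exchange the factors, since $x_1^5=1$ and $y_2^m\ne1$. So $h$ induces an algebraic automorphism of $\mathbf H_1$, and $\delta(y)=\delta(x)^{\pm1}$. Put $z=\omega(\delta(x))$, and let $c(\nu)=1$ if $\nu$ is trivial and $c(\nu)=-\frac14$ otherwise. Averaging over the signed permutation matrices above, we obtain
\[ \sum_{y\in\ccl_G(x)\cap P}\phi(y)=c(\nu_1)(az+bz^{-1})+c(\nu_2)(az^2+bz^{-2}), \]
for integers $a>0$ and $b\ge0$ independent of $\phi$. If $\omega\ne\triv$, this determines both $c(\nu_1)$ and $c(\nu_2)$. If $\omega=\triv$, it determines them up to order, and $g$ exchanges them. In either case it determines the $N$--orbit of $\phi$.

\smallskip
(c) Now $P\le N_G(\mathbf T)$ for a maximal torus with $\mathbf T^F\cong(C_{q^2+1})^4$, and $A=P\cap\mathbf T$ has index $5$ in $P$. The group $N_G(\mathbf T)/\mathbf T^F$ is the centraliser in $W$ of an element with square $-1$. So a generator $\sigma$ of $P/A$ acts on $Y\otimes\mathbb Q$ as a linear map of a $4$-dimensional space over $\mathbb Q(i)$. The fifth cyclotomic polynomial is irreducible over $\mathbb Q(i)$, so $\sigma$ has no eigenvalue $1$.

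It follows that the coset of $\mathbf T$ corresponding to $\sigma$ is a single $\mathbf T$--class. The generators of $\langle\sigma\rangle$ are conjugate in $W$, and centralisers of semisimple elements of $\mathbf G$ are connected. Hence $P\setminus A$ lies in a single class of $G$.

Let $\lambda\ne\triv$ be a $P$--invariant linear character of $A$. Each of its five extensions sums to zero on $P\setminus A$, so they all have the same induction. Since $|\Ct_A(\sigma)|\le25$ and $|A|\ge5^4$, the subgroup $A$ is the only abelian maximal subgroup of $P$, and is normal in $N$. The stabiliser of $\lambda$ in $N/P$ is a $5'$-group, so it cannot permute the five extensions transitively.
\end{proof}

\bigskip

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}\label{sec:final}

It remains to consider the sporadic groups with non-abelian Sylow $p$-subgroups. We take their maximal subgroups, conjugacy classes and character values from \cite{Atlas}. Either $P$ is extraspecial of order $p^3$ and exponent $p$, or $p=5$ and $G\in\{Co_1,HN,Ly,B,M\}$, or $p=7$ and $G=M$.

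\begin{proposition}\label{prop:extraspecial}
Let $G$ be sporadic with $|P|=p^3$. Then $G$ fails to have the Navarro property if, and only if, $p=7$ and $G\in\{O'N,Fi_{24}'\}$.
\end{proposition}

\begin{proof}
Call a maximal subgroup $V$ of $P$ \emph{radical} if $N_G(V)$ induces at least $\SL_2(p)$ on it. The fusion in $P$ is described by Ruiz and Viruel \cite{RV}. It is generated by $N$ and the normalisers of the radical subgroups. There is at most one $N$--class of radical subgroups for $HS$, $McL$, $Co_3$, $Co_2$, $Ru$ and $Th$ at $p=5$, for $He$ at $p=7$, for $J_4$ at $p=11$ and for $M$ at $p=13$. For $O'N$ and $Fi_{24}'$ at $p=7$ there are two, and $N$ induces $3\times D_8$ and $6\times\fS_3$ respectively on $P/P'$.

The non-identity elements of the radical subgroups are all conjugate, and any other $G$--conjugate elements of $P$ are $N$--conjugate. Suppose that there is at most one class of radical subgroups, and let $\alpha$ be an $N$--invariant function on $P/P'$ with $\alpha\up^G=0$. By \eqref{eqn:induced}, $\alpha$ vanishes at $1$, hence on $P'$, and also outside the radical subgroups. The remaining cosets of $P'$ form a single $N$--orbit, so $\alpha$ is constant on them, and \eqref{eqn:induced} shows that the constant is zero. Taking $\alpha=\sum_{n\in N}(\phi^n-\psi^n)$ gives the Navarro property.

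In the other two groups, let $V_1$ and $V_2$ be radical and not $N$--conjugate, and let $\phi_i\in\Lin(P)$ have kernel $V_i$. As $N$ induces all scalars on $P/P'$, we have $6\cdot\phi_i\up^G=\triv_{V_i}\up^G-\triv_P\up^G$. The subgroups $V_1$ and $V_2$ meet each class of $G$ in the same number of elements, so $\phi_1\up^G=\phi_2\up^G$.
\end{proof}

\begin{proposition}\label{prop:sporadic}
The Navarro property fails for $Ly$, $B$ and $M$ at $p=5$. It holds for $HN$ and $Co_1$ at $p=5$, and for $M$ at $p=7$.
\end{proposition}

\begin{proof}
Let $p=5$. The groups $Ly$ and $B$ contain $H=5^3.\PSL_3(5)$, and $M$ contains $H=5^{3+3}.\PSL_3(5)$. In each case we may take $P\le H$, and $Z(O_5(H))$ is a natural module for $\PSL_3(5)$. Let $Q_1,Q_2\le P$ be the preimages of the unipotent radicals of the two maximal parabolic subgroups. By the proof of Proposition~\ref{prop:defining}, there are linear characters with kernels $Q_1$ and $Q_2$ which have equal inductions to $H$. They are not $N$--conjugate, since the centres of $Q_1$ and $Q_2$ have orders $5$ and $25$, in some order.

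In the remaining three cases $P$ has maximal class, and there are $N$--invariant maximal subgroups $Q$ and $R$, with $Q$ extraspecial, such that each coset of $P'$ outside $Q\cup R$ is a single $P$--class. For $HN$ and $M$ this holds because $P$ is isomorphic to a Sylow $p$-subgroup of $G_2(p)$ (see \cite[Sections 2 and 3]{PS}). For $Co_1$ we have $|P|=5^4$ and $R=\Ct_P(P')$. In each case $N/P$ acts faithfully on $P/P'\cong P/Q\times P/R$.

\smallskip
\emph{The group $HN$.} From $N_G(Q)=5^{1+4}{:}2^{1+4}.5.4$ and $N_G(R)/R=4.\fA_5$, we see that $|N:P|=8$, and that $N$ induces groups of orders $4$ and $2$ on $P/Q$ and $P/R$. The elements of order $25$ in $P$ are those outside $Q\cup R$ \cite[Section 3.2]{PS}, and they form two $N$--classes. Since $G$ also has two classes of elements of order $25$, the character $\phi\up^G$ determines the average of the $N$--conjugates of $\phi$ on these elements. For $\phi=\phi_1\times\phi_2$, this average at $(x_1,x_2)\in P/Q\times P/R$ is $c(\phi_1)\operatorname{Re}\phi_2(x_2)$, with $c$ as in the proof of Proposition~\ref{prop:exc-b}. It determines the $N$--orbit of $\phi$.

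\smallskip
For $Co_1$ and $M$ we have $N_G(Q)=5^{1+2}{:}\GL_2(5)$ and $7^{1+4}{:}(3\times2.\fS_7)$ respectively. So $|N:P|=(p-1)^2$, and $N$ induces all diagonal automorphisms of $P/Q\times P/R$. There are three orbits of non-trivial linear characters, represented by $\phi_Q$ and $\phi_R$, with kernels $Q$ and $R$, and by $\phi_*=\phi_Q\phi_R$. None of these has the same induction as $\triv_P$.

Fix a class of $G$. Let $a_0$, $a_Q$, $a_R$ and $a_*$ be the numbers of its elements in $P'$, and in a coset of $P'$ contained in $Q\setminus P'$, $R\setminus P'$ and $P\setminus(Q\cup R)$ respectively. Let $\Sigma(\phi)$ be the sum of $\phi$ over the elements of the class in $P$. Then
\begin{equation}\label{eqn:Sigma}
\Sigma(\phi_Q)-\Sigma(\phi_*)=p(a_Q-a_*),\qquad\Sigma(\phi_R)-\Sigma(\phi_*)=p(a_R-a_*).
\end{equation}
So it suffices to show that any two of the last three kinds of coset are distinguished by some class.

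\smallskip
\emph{The group $Co_1$.} The character of degree $24$ of $2.Co_1$ gives a character $\chi$ of $P$, with values $-6$, $4$, $-1$ on the classes $5A$, $5B$, $5C$. The non-identity elements of $Z(Q)$ lie in $5C$, and $Q\setminus Z(Q)$ lies in a single class. This class is $5B$, because $125$ divides $\sum_{x\in Q}\chi(x)$.

The group $N_G(R)=5^3{:}(4\times\fA_5).2$ is irreducible on $R$, so $R\setminus P'$ meets both $5B$ and $5C$. Each coset of the other two kinds lies in a single class. It remains to show that $P\setminus R$ does not lie in $5B$. If it did, then $\sum_{x\in P}\chi(x)=2000+\sum_{x\in R}\chi(x)$, where $0\le\sum_{x\in R}\chi(x)<500$. This is not divisible by $625$, a contradiction.

\smallskip
\emph{The group $M$.} The non-identity elements of $P$ lie in $7A\cup7B$, and those of $Z(Q)$ in $7B$. We count the elements of $7A$. The character of degree $196883$, minus the trivial character, takes the values $82\cdot7^4$, $49$, $0$ on $1$, $7A$, $7B$.

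The group $N_G(Q)$ has orbits of lengths $120$ and $280$ on the subgroups of order $7$ of $Q/Z(Q)$ (see \cite{L,Wi}). So $|Q\cap7A|=42t$ with $t\in\{0,120,280,400\}$. Since $7^5$ divides $82\cdot7^4+49\cdot42t$, we have $t=280$. Thus $a_0+6a_Q=11760$.

Taking inner products over $P$ shows that $\Sigma(\phi)\equiv-82\cdot49\pmod{7^4}$ for all $\phi\in\Lin(P)$. As $a_*\in\{0,7^4\}$, equation \eqref{eqn:Sigma} gives $7^3\mid a_Q$. Since $0\le a_0<7^4$, this forces $a_Q=1715$. The congruence for $\Sigma(\triv_P)=11760+6a_R+36a_*$ gives $a_R=1372$. So $a_Q$, $a_R$ and $a_*$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Groups with abelian Sylow $p$-subgroups have the Navarro property by Theorem~\ref{thm:B}(ii). For the others we use the classification of finite simple groups. The alternating groups are covered by Proposition~\ref{prop:alt}, and the groups of Lie type in characteristic $p$ by Proposition~\ref{prop:defining}. In other characteristics, the classical groups are covered by Corollary~\ref{cor:classical} and Theorem~\ref{thm:SL}, and the exceptional groups by Propositions~\ref{prop:exc-a} and~\ref{prop:exc-b}. The sporadic groups are covered by Propositions~\ref{prop:extraspecial} and~\ref{prop:sporadic}.
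\end{proof}

To prove Theorem~\ref{thm:C}, we turn a linear relation between induced characters into an equality in a larger group.

\begin{lemma}\label{lem:wedge}
Let $p$ be odd, and let $\phi_1,\dotsc,\phi_r\in\Lin(P)$ lie in distinct $N$--orbits. If the characters $\phi_i\up^G$ are linearly dependent, then $G\wr H$ fails to have the Navarro property for some permutation $2$-group $H$.
\end{lemma}

\begin{proof}
Let $H_0=1$ and $H_k=H_{k-1}\wr\fS_2\le\fS_{2^k}$. Define $\epsilon_k\in\Lin(H_k)$ recursively by $\epsilon_k(h_1,h_2;\sigma)=\epsilon_{k-1}(h_1h_2)\sgn(\sigma)$. Put $\phi_{0,i}=\phi_i$, and $\phi_{k,i}=\phi_{k-1,k}\times\phi_{k-1,i}$ for $1\le k<i\le r$. By induction on $k$, the characters $\phi_{k,i}^h$ of $P^{\times2^k}$, for $h\in H_k$ and $k<i\le r$, lie in distinct $N^{\times2^k}$--orbits. Let
\[ v_{k,i}=\sum_{h\in H_k}\epsilon_k(h)\,\phi_{k,i}^h\up^{G^{\times2^k}}. \]
Then $v_{k,i}=v_{k-1,k}\times v_{k-1,i}-v_{k-1,i}\times v_{k-1,k}$. This expression is linear in $v_{k-1,i}$ and vanishes for $i=k$. By induction, $v_{k,k+1},\dotsc,v_{k,r}$ are linearly dependent for each $k<r$. In particular $v_{r-1,r}=0$.

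Let $H=\ker\epsilon_{r-1}$, and take $h\in H_{r-1}\setminus H$. The characters $\phi_{r-1,r}$ and $\phi_{r-1,r}^h$ are not conjugate under the Sylow normaliser $N\wr H$ of $G\wr H$. Their inductions vanish outside the base group, and on the base group they differ by $v_{r-1,r}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is Proposition~\ref{prop:alt}. Let $n=p^{k+1}-1$ and $G=\fA_n$. Then $P$ has $p-1$ factors $P_{p^j}$ for each $0\le j\le k$, and each of these carries $2^j$ types of linear character. So the number of $N$--orbits on $\Lin(P)$ is at least
\[ \frac{2^{(p-1)k(k+1)/2}}{\big((p-1)!\big)^{k+1}}. \]
A permutation of degree $n$ has fewer than $p^{k+1-j}$ cycles of length $p^j$. So $G$ has at most $2p^{k(k+1)/2}$ classes of $p$-elements. Since $2^{p-1}>p$, there are more orbits than classes when $k$ is large. The corresponding induced characters are then linearly dependent, and Lemma~\ref{lem:wedge} applies.
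\end{proof}

\bigskip

\end{document}
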